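# Convergence and Functional Superconvergence of Summation-By-Parts Discretizations of the Steady Euler Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze high-order summation-by-parts (SBP) discretizations, with simultaneous approximation terms (SATs) and artificial dissipation, of the steady compressible Euler equations in two and three dimensions. The setting includes curvilinear multiblock grids, slip walls, and inflow and outflow boundaries. For degree $p\ge2$ operators and an entropy-conservative flux, we prove that the nonlinear discrete problem has a solution, that the solution error is $O(h^p)$, and that functionals such as lift and drag superconverge at a rate of $2p$ when the adjoint is smooth. The ordinary central flux is covered when $p$ is at least the dimension. The results hold near smooth nonsingular through-flows, which may be subsonic, supersonic, or accelerating transonic. Nothing is assumed about the discrete solution, and the flow need not be close to uniform. For subsonic potential flow in a duct, nonsingularity and smoothness of the adjoint are proved as well.

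## 1 Introduction

A principal reason for using adjoint consistent SBP-SAT schemes in aerodynamics is that they compute forces more accurately than they compute the flow. Hicken and Zingg [12] proved functional convergence of order $2p$ for linear model problems. Worku and Zingg [22] extended this to narrow-stencil generalized SBP discretizations of one-dimensional diffusion problems, assuming that the discrete primal and adjoint solutions exist and are sufficiently accurate. For the steady Euler equations, adjoint consistent boundary treatments are known [10, 14], and superconvergence has been observed repeatedly [3, 11, 14]. To our knowledge it has not been proved. Nor do we know of a proof that such a scheme has a steady solution converging to a given multidimensional subsonic flow.

The closest results do not reach this problem. Worku, Del Rey Fernández, and Zingg [21] proved convergence of entropy-stable SBP schemes for a class of nonlinear symmetric systems. Ranocha [17] treated general systems with a convex entropy, including the Euler equations, on periodic domains. Both results concern finite time intervals and give no information about steady solutions. Error estimates for steady first-order systems usually rest on Friedrichs positivity [5, 7], which an exponential weight provides for supersonic marching problems. For subsonic flow no scalar weight does so, even when the flow is uniform, because the equations are partly elliptic and partly hyperbolic. Subsonic error analyses are available for reduced models, such as the full potential equation [2] and the linear damped Galbrun equation [9].

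Our first goal is a mesh-independent stability estimate for the nonlinear steady scheme (Theorem 4.6). It combines three facts.

1. A weighted relative entropy estimate controls the whole error except for its pressure component in the subsonic region.
2. The usual high-order dissipation removes oscillations on the grid scale, so the error equation can be tested with functions that are only bounded in $H^1$.
3. With these test functions, ellipticity shows that the subsonic pressure error is compact.

The relative entropy method is classical [4] and is used for SBP schemes in [17]. Removing a compact term by means of uniqueness is the idea behind Schatz's argument [18].

Our second goal is to deduce existence, convergence, local uniqueness, and functional superconvergence (Theorem 4.7), and to verify the hypotheses for concrete flows. In Theorem 5.3, on subsonic potential flow in a duct, no hypothesis on the linearized or adjoint problem remains.

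Section 2 defines the operators, and Section 3 gives the flow problem and the scheme. The analysis occupies Section 4. Section 5 contains the applications, and Section 6 discusses the scope of the results.

## 2 Preliminaries

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain. Its boundary $\Gamma$, with outward unit normal $n$, consists of finitely many closed smooth faces $\gamma$ with Lipschitz edges. We assume that near each point of $\overline\Omega$ a smooth diffeomorphism maps $\Omega$ onto a neighborhood of the vertex in a convex polyhedral cone, taking faces into faces. The cone may be a half-space or $\mathbb R^d$.

"Smooth" means $C^\infty$ up to the boundary. The index $i$ is summed from $1$ to $d$ when repeated. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $h$. A function and its vector of nodal values share one symbol, and scalar operators act componentwise. Throughout, $p\ge2$.

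For each $h$, we have nodes $x_j\in\overline\Omega$, possibly repeated, and a diagonal norm matrix $\mathsf H$ with inner product $(\cdot,\cdot)_{\mathsf H}$ and norm $\|\cdot\|$. The nodes on a face $\gamma$ carry weights $0\le\omega_{\gamma j}\lesssim h^{d-1}$ and discrete normals $\nu_{\gamma j}$. The weights define $\langle\cdot,\cdot\rangle_\gamma$ and $\|\cdot\|_\gamma$, and we use the same notation for unions of faces.

**Definition 2.1 (SBP family).** The matrices $\mathsf D_i=\mathsf H^{-1}\mathsf Q_i$ form a degree $p$ SBP family if the following hold for all smooth $f,g$.

1. $\mathsf H_{jj}\asymp h^d$, and $\Omega$ has a partition into cells $\Omega_j\subset B(x_j,Ch)$ with $|\Omega_j|=(1+O(h))\mathsf H_{jj}$. Moreover, $(\mathsf Q_i)_{jk}$ is $O(h^{d-1})$ and vanishes unless $|x_j-x_k|\le Ch$.
2. $\mathsf Q_i\mathbf 1=0$ and $\mathsf Q_i=\mathsf S_i+\frac12\mathsf E_i$, where $\mathsf S_i$ is skew-symmetric and $\mathsf E_i$ is the diagonal matrix of the form $\langle\nu_i\,\cdot,\cdot\rangle_\Gamma$.
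3. $\mathsf D_if=\partial_if+O(h^p)$ at every node. The quantities $(1,f)_{\mathsf H}$, $\langle1,f\rangle_\gamma$, and $g^T\mathsf Q_if$ equal $\int_\Omega f$, $\int_\gamma f$, and $\int_\Omega g\,\partial_if$ up to $O(h^{2p})$.
4. $|\nu-n|=O(h^p)$, $\|\nu-n\|_\Gamma=O(h^{p+1/2})$, and $\langle f,\nu-n\rangle_\gamma=O(h^{2p})$.

These are global operators, so they contain the central interface SATs. For a smooth two-point function $f(x,y)$,

$$
\sum_k(\mathsf D_i)_{jk}f(x_j,x_k)=\partial_{y_i}f(x_j,x_j)+O(h^p),\qquad
\sum_{j,k}(\mathsf Q_i)_{jk}f(x_j,x_k)=\int_\Omega\partial_{y_i}f(x,x)\,dx+O(h^{2p}).\tag{2.1}
$$

Indeed, Taylor expansion in $y$ about $x$ writes $f$ as a finite sum of products $g(x)y^\beta$ plus $O(|x-y|^{2p+1})$, and condition 3 applies to each product.

Fix $\Lambda$ large compared with all stencil and cell radii in units of $h$, and put
$$|v|_1^2=h^{d-2}\sum_{|x_j-x_k|\le\Lambda h}|v_j-v_k|^2 .$$

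**Definition 2.2 (Dissipation).** A degree $p$ dissipation is a collection of row vectors $\Delta_e$ with uniformly bounded entries and stencils of diameter $O(h)$, with each node in boundedly many stencils. We require $\Delta_e\mathbf 1=0$, $\Delta_ef=O(h^{p+1})$ for smooth $f$, and

$$
h|v|_1\le\eta\,(\|v\|+|v|_\Delta),\qquad |v|_\Delta^2:=h^{d-1}\sum_e|\Delta_ev|^2,\tag{2.2}
$$

for all grid functions $v$, where $\eta=\eta(h)\to0$.

It follows that $|v|_\Delta\lesssim h^{1/2}|v|_1$, and that $|f|_\Delta\lesssim h^{p+1/2}$ for smooth $f$. We may take $h\le\eta\le1$. Define the intermediate length
$$\kappa=h/\sqrt\eta,\qquad\text{so that } h=o(\kappa)\text{ and }\kappa\le h^{1/2}.$$

The standard finite-difference construction meets both definitions. Let $\Omega$ be divided into finitely many blocks, each the image of $[0,1]^d$ under a smooth orientation-preserving diffeomorphism $x(\xi)$. Each block face either lies in a face of $\Omega$ or is shared with another block, with matching parametrizations.

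On a uniform grid in $[0,1]$, take a classical diagonal-norm SBP operator $\hat{\mathsf D}=\hat{\mathsf H}^{-1}\hat{\mathsf Q}$ with interior order $2p$ and fixed, mirror-symmetric closures of order $p$. By [13, Corollary 1 and Theorem 2], for smooth $f,g$,

$$
\mathbf 1^T\hat{\mathsf H}f=\int_0^1f+O(h^{2p}),\qquad g^T\hat{\mathsf Q}f=\int_0^1gf'+O(h^{2p}).\tag{2.3}
$$

Extend these operators by tensor products. Let $J=\det(\partial x/\partial\xi)$ and $\sigma^l_i=J\,\partial\xi_l/\partial x_i$. Approximate the metric terms as in [20] by
$$\sigma^l_{i,h}=\sum_{m,k}\epsilon_{lm}\epsilon_{ik}\hat{\mathsf D}_mx_k\quad(d=2),\qquad
\sigma^l_{i,h}=\sum_{m,k}\epsilon_{lmk}\hat{\mathsf D}_m\big(x_{i+1}\hat{\mathsf D}_kx_{i+2}\big)\quad(d=3),$$
where the subscripts on $x$ denote Cartesian components, taken cyclically. In each block, set
$$\mathsf H=J\hat{\mathsf H},\qquad \mathsf Q_i=\tfrac12\sum_l\big(\hat{\mathsf Q}_l\sigma^l_{i,h}+\sigma^l_{i,h}\hat{\mathsf Q}_l\big).$$
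On a block face $\xi_l=\text{const}$, let $\hat\omega$ be the tensor-product weights and $\bar\sigma=\pm\sigma^l_h$ the outward metric vector. For matching nodes $j,k$ on an interface, add $\frac12\hat\omega_j(\bar\sigma_i)_j(v_k-v_j)$ to $(\mathsf Q_iv)_j$. On $\Gamma$, set $\omega=\hat\omega|\sigma^l|$ and $\nu=\bar\sigma/|\sigma^l|$. Finally, let the $\Delta_e$ be the interface jumps together with the undivided differences of order $p+1$ along grid lines in each block, as in [16].

**Proposition 2.3.** *This construction satisfies Definitions 2.1 and 2.2.*

*Proof.* For condition 1, divide $[0,1]$ into consecutive intervals of lengths $\hat{\mathsf H}_{jj}$, take products, and map them to $\Omega$.

The $\hat{\mathsf D}_l$ commute, so $\sum_l\hat{\mathsf D}_l\sigma_h^l=0$ and hence $\mathsf Q_i\mathbf 1=0$. The vector $\bar\sigma$ involves only tangential differences and takes opposite values on the two sides of an interface. The interface contributions to $\mathsf Q_i+\mathsf Q_i^T$ therefore cancel, which gives condition 2.

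Write $\mathcal E_l=\hat{\mathsf D}_l-\partial_{\xi_l}$. Call a finite sum of terms $g\,\mathcal E_mf$ with $f,g$ smooth, plus a remainder $O(h^{2p})$, an *error term*. An error term is $O(h^p)$ pointwise and $O(h^{p+1/2})$ in norm. By (2.3), its inner product with a smooth function is $O(h^{2p})$. The same holds on a block face if only tangential directions $m$ occur.

For $l\ne m$, the function $g\,\mathcal E_mf$ is smooth in $\xi_l$, with derivatives of size $O(h^p)$. Thus
$$\hat{\mathsf D}_l(g\,\mathcal E_mf)=\partial_{\xi_l}(g\,\mathcal E_mf)+O(h^{2p})$$
is again an error term. Consequently $\sigma_h^l-\sigma^l$ is an error term involving only directions $m\neq l$, and its remainder has $\xi_l$-derivatives of size $O(h^{2p})$. This proves condition 4. Together with $\sum_l\partial_{\xi_l}\sigma^l=0$, it also shows that $J(\mathsf D_if-\partial_if)$ is an error term. Condition 3 follows from this and (2.3).

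To prove (2.2), fix $R\ge p+2$ and split each grid line into strings of between $R$ and $2R$ intervals. On a string, let $\pi$ be the least-squares fit of $v$ by a polynomial of degree $p$. With $\delta$ the undivided difference, Euclidean norms on the string satisfy
$$|v-\pi|\le C_R|\delta^{p+1}v|,\qquad |\delta\pi|\le CR^{-1}|\pi|\le CR^{-1}|v|,$$
where $C$ is independent of $R$. Since $\Omega$ is Lipschitz, nodes within distance $\Lambda h$ are joined by boundedly many grid edges and interface pairs. Summation gives
$$h|v|_1\le CR^{-1}\|v\|+C_Rh^{1/2}|v|_\Delta .$$
Let $R\to\infty$ sufficiently slowly as $h\to0$. The other requirements of Definition 2.2 are immediate. ∎

## 3 Model Problem and SBP-SAT Discretization

Consider an ideal gas with density $\rho$, velocity $u$, temperature $T$, pressure $P=\rho T$, and constant specific heats $c_p=c_v+1$. The entropy, total enthalpy, sound speed, and Mach number are
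$$s=c_v\log T-\log\rho,\qquad \mathcal H=c_pT+\tfrac12|u|^2,\qquad c=\sqrt{c_pT/c_v},\qquad M=|u|/c .$$
We use the entropy variables
$$w=(w_0,w_m,w_e)=\big(c_p-s-|u|^2/2T,\ u/T,\ -1/T\big),$$
and split other vectors in $\mathbb R^{d+2}$ in the same way. The steady Euler equations are

$$
\partial_iF_i(w)=0,\qquad F_i=(\rho u_i,\ \rho u_iu+Pe_i,\ \rho u_i\mathcal H).\tag{3.1}
$$

Here $F_i=\partial_w\Psi_i$ with $\Psi_i=\rho u_i$.

From now on, $w$ is a fixed smooth solution with $\rho,T>0$ on $\overline\Omega$, and $W$ denotes a nearby state. Let $\mathsf A_i(x)=\partial_w^2\Psi_i(w(x))$ and $\mathsf A_n=n_i\mathsf A_i$. Primes denote the first variations caused by a perturbation $v$ of $w$. Define a smooth invertible matrix $\mathsf U(x)$ by
$$\mathsf Uv=(a,b,z),\qquad a=\frac{P'}{c\sqrt{\rho T}},\quad b=\sqrt{\frac\rho T}\,u'=\sqrt{\rho T}\,(v_m+uv_e),\quad z=\sqrt{\frac{\rho}{c_p}}\,s' .$$
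If $\mathsf U\phi=(\tilde a,\tilde b,\tilde z)$, differentiation of $F_i$ gives the usual symmetric form

$$
\phi\cdot\mathsf A_iv=u_i(\tilde aa+\tilde b\cdot b+\tilde zz)+c\,(\tilde ab_i+\tilde b_ia).\tag{3.2}
$$

The boundary conditions are encoded in a flux $B(x,W,\nu)$ that is smooth on each face and satisfies $B(x,w,n)=n_iF_i(w)$. Write $B_w=\partial_WB(x,w,n)$. Each face is of one of two types.

- On the *walls* $\Gamma^W$, we have $u\cdot n=0$ and $B=(0,P(W)\nu,0)$.
- On the *open faces* $\Gamma^O$, we require

$$
B_w+B_w^T-\mathsf A_n\ \text{ is positive definite.}\tag{3.3}
$$

Section 4.4 constructs such fluxes for the usual inflow and outflow conditions. We make two assumptions, both about the continuous problem.

**Assumption 1 (Through-flow).** There is a smooth function $\tau$ such that $\mathsf G=(\partial_i\tau)\mathsf A_i+\partial_i\mathsf A_i$ satisfies $v\cdot\mathsf G(x)v>0$ on the compact set
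$$\mathcal K=\{(x,v):x\in\overline\Omega,\ |v|=1,\ \text{and }M(x)\ge1\text{ or }a(v)=0\}.$$

For a subsonic flow, it suffices that some smooth function increase at a positive rate along the streamlines; see Proposition 5.1.

**Assumption 2 (Nonsingularity).** If $V\in L^2(\Omega)$ and $\int_\Omega V\cdot\mathsf A_i\partial_i\phi=0$ for all smooth $\phi$ with $B_w^T\phi=0$ on every face, then $V=0$.

In other words, the homogeneous linearized problem has only the trivial weak solution.

We consider functionals
$$\mathcal I(w)=\int_\Omega g(x,w)+\int_\Gamma g_\Gamma(x,w,n),$$
with $g$ smooth and $g_\Gamma$ smooth on each face. On walls we take $g_\Gamma(x,W,\nu)=\vartheta(x,\nu)P(W)$, which includes forces and moments. The adjoint problem is

$$
-\mathsf A_i\partial_i\psi=\partial_wg\ \text{ in }\Omega,\qquad B_w^T\psi=\partial_wg_\Gamma\ \text{ on }\Gamma .\tag{3.4}
$$

On a wall, its boundary condition reads $\psi_m\cdot n=\vartheta(x,n)$.

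Let $F_i^*(W_j,W_k)$ be a smooth symmetric two-point flux with $F_i^*(W,W)=F_i(W)$. Write $[f]=f_j-f_k$ and $\bar f=\frac12(f_j+f_k)$. The flux is *entropy conservative* if $[W]\cdot F_i^*=[\Psi_i(W)]$ [19]. The scheme is

$$
2\sum_k(\mathsf D_i)_{jk}F_i^*(W_j,W_k)+\mathsf H_{jj}^{-1}\Big(\sum_{\gamma}\omega_{\gamma j}\big(B-\nu_iF_i\big)_j+h^{d-1}\sum_e(\Delta_e)_j\mathsf K_e(W)\Delta_eW\Big)=0 .\tag{3.5}
$$

The matrices $\mathsf K_e(W)$ are symmetric, with spectra in a fixed compact subset of $(0,\infty)$. They are uniformly Lipschitz functions of the values of $W$ on the stencil of $\Delta_e$, for $W$ near $w$. An entropy-conservative flux gives the flux-differencing scheme of [6]. The central flux $F_i^*=\bar F_i$ gives the divergence form $\mathsf D_iF_i(W)$.

Multiplying (3.5) by $\mathsf H_{jj}\phi_j$ and summing yields the equivalent form $C_h(W;\phi)+d_{\mathsf K(W)}(W,\phi)=0$ for all $\phi$, where

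$$
C_h(W;\phi)=\sum_{j,k}(\mathsf S_i)_{jk}[\phi]\cdot F_i^*(W_j,W_k)+\langle\phi,B(x,W,\nu)\rangle_\Gamma,\qquad
d_{\mathsf K}(v,\phi)=h^{d-1}\sum_e\Delta_e\phi\cdot\mathsf K_e\Delta_ev .
$$

The discrete functional is $I_h(W)=(1,g(x,W))_{\mathsf H}+\langle1,g_\Gamma(x,W,\nu)\rangle_\Gamma$.

## 4 Theoretical Results

We first estimate the primal and adjoint residuals, then prove stability, and then combine the two. Errors are measured in the norm
$$\|v\|_X^2=\|v\|^2+|v|_\Delta^2+\|v\|_{\Gamma^O}^2,$$
and residuals in the dual norm $\|\cdot\|_{X'}$. Unless its argument is shown, $\mathsf K$ denotes any collection of symmetric matrices obeying the spectral bounds above. All estimates are uniform in this choice. In a sum containing a factor $[f]$, we may replace $\mathsf S_i$ by $\mathsf Q_i$, since they differ only on the diagonal.

### 4.1 Primal and Adjoint Consistency

**Lemma 4.1.** $\|C_h(w;\cdot)+d_{\mathsf K}(w,\cdot)\|_{X'}\lesssim h^p$.

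*Proof.* We have

$$
C_h(w;\phi)=2\sum_{j,k}(\mathsf Q_i)_{jk}\,\phi_j\cdot F_i^*(w_j,w_k)+\langle\phi,B(x,w,\nu)-\nu_iF_i(w)\rangle_\Gamma .\tag{4.1}
$$

By symmetry and consistency, both partial derivatives of $F_i^*$ at $(w,w)$ equal $\frac12\mathsf A_i$. Hence (2.1) and (3.1) bound the first term by $Ch^p\|\phi\|$. The second is at most $C\|\nu-n\|_\Gamma\|\phi\|_\Gamma\lesssim h^p\|\phi\|$. Finally, $|d_{\mathsf K}(w,\phi)|\lesssim h^{p+1/2}|\phi|_\Delta$. ∎

For the functional we use a Lagrangian, as in [1].

**Lemma 4.2.** *Let $\psi$ be a smooth solution of (3.4), and put $\mathcal L(W)=I_h(W)-C_h(W;\psi)$. For $\|v\|_\infty$ below a fixed constant,*
$$\mathcal L(w)=\mathcal I(w)+O(h^{2p}),\qquad |\mathcal L(w+v)-\mathcal L(w)|\lesssim h^p\|v\|_X+\|v\|_X^2 .$$

*Proof.* For smooth $f(x,\nu)$, Taylor expansion in $\nu$ and Definition 2.1 give
$$\langle1,f(x,\nu)\rangle_\gamma=\int_\gamma f(x,n)+O(h^{2p}).$$
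Thus $I_h(w)=\mathcal I(w)+O(h^{2p})$. With (4.1) and the second part of (2.1), it also follows that $C_h(w;\psi)=O(h^{2p})$.

For the second estimate, expand the volume terms in $v$. Since $[\psi]=O(h)$, their quadratic remainders are $O(\|v\|^2)$. The linear part of the volume term in $C_h$ is
$$2\sum_{j,k}(\mathsf Q_i)_{jk}[\psi]\cdot\partial_{W_j}F_i^*(w_j,w_k)v_j=-(v,\mathsf A_i\partial_i\psi)_{\mathsf H}+O(h^p\|v\|),$$
by (2.1). Its leading term cancels $(v,\partial_wg)_{\mathsf H}$ in $\mathcal L$.

On an open face, the $W$-derivative of $g_\Gamma-\psi\cdot B$ at $(x,w,\nu)$ is $O(h^p)$ by (3.4). The contribution is therefore $O(h^p\|v\|_{\Gamma^O}+\|v\|^2_{\Gamma^O})$. On a wall, the contribution is exactly
$$\langle\vartheta(x,\nu)-\psi_m\cdot\nu,\ P(w+v)-P(w)\rangle_\gamma .$$
This is bounded by $C\|\nu-n\|_\gamma\|v\|_\gamma\lesssim h^p\|v\|$. ∎

### 4.2 Stability Analysis

Define the nonlinear error operator
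$$R_{\mathsf K}(v;\phi)=C_h(w+v;\phi)-C_h(w;\phi)+d_{\mathsf K}(v,\phi).$$
We call a sequence of nonzero grid functions $v=v_h$, with $h\to0$, *small* if $\|v\|_\infty\to0$. If the flux is not entropy conservative, we also require $\|v\|_\infty\le\kappa$. We abbreviate
$$\delta F_i=F_i^*(w_j+v_j,w_k+v_k)-F_i^*(w_j,w_k),\qquad \delta B=B(x,w+v,\nu)-B(x,w,\nu).$$
Since $F_i^*(w_j+v_j,w_j+v_j)=F_i(w_j+v_j)$, neighboring nodes satisfy

$$
\delta F_i=\mathsf A_i(x_j)v_j+O(|[v]|)+o(1)(|v_j|+|v_k|).\tag{4.2}
$$

**Lemma 4.3 (Weighted relative entropy).** *Let $\tau$ and $\mathsf G$ be as in Assumption 1, and put $\theta=e^{-\tau}$. There is $c_1>0$ such that every small sequence satisfies $\|\theta v\|_X\lesssim\|v\|_X$ and*
$$R_{\mathsf K}(v;\theta v)\ge\tfrac12(\theta v,\mathsf Gv)_{\mathsf H}+c_1\big(|v|_\Delta^2+\|v\|_{\Gamma^O}^2\big)-o(\|v\|_X^2).$$

*Proof.* For a function $f$ of the states, let $\operatorname{Rem}f=f(w+v)-f(w)-f'(w)v$. Put $r_i=\operatorname{Rem}\Psi_i$ and $\mathcal D_i=[W]\cdot F_i^*-[\Psi_i]$. Applying $\operatorname{Rem}$ to the last identity gives
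$$[v]\cdot\delta F_i=[r_i]-[w]\cdot\operatorname{Rem}F_i^*+\operatorname{Rem}\mathcal D_i .$$
Because $[\theta v]=\bar\theta[v]+[\theta]\bar v$, the flux part of $R_{\mathsf K}(v;\theta v)$ is

$$
\sum_{j,k}(\mathsf S_i)_{jk}\Big(\bar\theta[r_i]+[\theta]\,\bar v\cdot\delta F_i-\bar\theta[w]\cdot\operatorname{Rem}F_i^*+\bar\theta\operatorname{Rem}\mathcal D_i\Big)=:T_1+T_2+T_3+T_4 .
$$

Write $\simeq$ for equality up to $o(\|v\|_X^2)$. Skew-symmetry and $\mathsf Q_i\mathbf 1=0$ give
$$T_1=(r_i,\mathsf D_i\theta)_{\mathsf H}-\langle\theta,\nu_ir_i\rangle_\Gamma\simeq\tfrac12(v,(\partial_i\theta)\mathsf A_iv)_{\mathsf H}-\langle\theta,\nu_ir_i\rangle_\Gamma .$$

In $T_2$, replace $\bar v\cdot\delta F_i$ by $v_j\cdot\mathsf A_i(x_j)v_j$. In $T_3$, replace $\bar\theta\operatorname{Rem}F_i^*$ by $\frac12\theta_jF_i''(w_j)(v_j,v_j)$. Each replacement has error
$$O\big(|[v]|(|v_j|+|v_k|)\big)+o(1)(|v_j|^2+|v_k|^2).$$
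The factors $[\theta]$ and $[w]$ are $O(h)$, so these errors sum to $O(h|v|_1\|v\|)+o(\|v\|^2)$. This is negligible by (2.2). Summing over $k$ now gives
$$T_2\simeq-(v,(\partial_i\theta)\mathsf A_iv)_{\mathsf H},\qquad
T_3\simeq\tfrac12\big(\theta\,\partial_iw,F_i''(w)(v,v)\big)_{\mathsf H}=\tfrac12(\theta v,(\partial_i\mathsf A_i)v)_{\mathsf H}.$$
The last equality is the symmetry of the third derivatives of $\Psi_i$.

For an entropy-conservative flux, $T_4=0$. In general, $\mathcal D_i$ is a smooth function of $\bar W$ and $[W]$ that vanishes to third order at $[W]=0$. When $\|v\|_\infty\le\kappa$, it follows that
$$|\operatorname{Rem}\mathcal D_i|\lesssim\kappa|[v]|^2+\kappa^3|\bar v|^2 .$$
Hence $|T_4|\lesssim\kappa h|v|_1^2+\kappa^3h^{-1}\|v\|^2\lesssim(\eta^{3/2}+h^{1/2})\|v\|_X^2$. Altogether,
$$R_{\mathsf K}(v;\theta v)\simeq\tfrac12(\theta v,\mathsf Gv)_{\mathsf H}+\langle\theta,q\rangle_\Gamma+d_{\mathsf K}(v,\theta v),\qquad q=v\cdot\delta B-\nu_ir_i .$$

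On an open face, $q=\frac12v\cdot(B_w+B_w^T-\mathsf A_n)v+o(|v|^2)\gtrsim|v|^2$.

On a wall, $n_i\Psi_i(W)=P(W)\,W_m\cdot n$ and $w_m\cdot n=0$. Thus $n_ir_i=(P(w+v)-P(w))\,v_m\cdot n$, and $q$ vanishes exactly when $\nu=n$. Since $q$ is linear in $\nu$ with coefficients $O(|v|^2)$, the wall contributes $O(h^p\|v\|_\Gamma^2)=O(h^{p-1}\|v\|^2)$.

Finally, if $x_e$ is a node in the stencil of $\Delta_e$, then $\Delta_e(\theta v)=\theta(x_e)\Delta_ev+O(h\max|v_k|)$, with the maximum over that stencil. This gives $\|\theta v\|_X\lesssim\|v\|_X$ and $d_{\mathsf K}(v,\theta v)\ge c_1|v|_\Delta^2-Ch^{1/2}\|v\|\,|v|_\Delta$. ∎

To pass to continuous functions, choose a Lipschitz partition of unity $\{\lambda_j\}$ on $\overline\Omega$ with $\operatorname{supp}\lambda_j\subset B(x_j,2Ch)$ and $|\nabla\lambda_j|\lesssim h^{-1}$. Put $\mathcal Rv=\sum_jv_j\lambda_j$. On $B(x_j,Ch)\cap\overline\Omega$, both $|\mathcal Rv-v_j|$ and $h|\nabla\mathcal Rv|$ are bounded by a constant times the nearby differences $|v_k-v_j|$. Using (2.2) and the trace inequality $\|f\|_{L^2(\Gamma)}^2\lesssim\|f\|_{L^2}\|f\|_{H^1}$, we obtain

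$$
\begin{gathered}
\|\mathcal Rv\|_{L^2}\lesssim\|v\|,\qquad h\|\mathcal Rv\|_{H^1}+\Big(\sum_j\int_{\Omega_j}|\mathcal Rv-v_j|^2\Big)^{1/2}\lesssim\eta\|v\|_X,\\
\|\mathcal Rv\|_{L^2(\Gamma)}+\|v\|_\Gamma\lesssim(\eta/h)^{1/2}\|v\|_X .
\end{gathered}\tag{4.3}
$$

**Lemma 4.4 (Rough test functions).** *Let $v$ be a small sequence with $\|R_{\mathsf K}(v;\cdot)\|_{X'}=o(\|v\|_X)$, and put $V_h=\mathcal Rv/\|v\|_X$. Then*

$$
\int_\Omega V_h\cdot\mathsf A_i\partial_i\phi_h\to0\tag{4.4}
$$

*in each of the following cases:*

*(a) $\phi_h=\phi$ is a fixed smooth function with $B_w^T\phi=0$ on every face;*

*(b) $\phi_h\rightharpoonup0$ in $H^1(\Omega)$ and $(\phi_h)_m\cdot n=0$ on $\Gamma^W$.*

*Proof.* For any grid function $\phi$, (4.2), (2.2), and $|\phi|_\Delta\lesssim h^{1/2}|\phi|_1$ give

$$
R_{\mathsf K}(v;\phi)=-(v,\mathsf A_i\mathsf D_i\phi)_{\mathsf H}+\langle\phi,\delta B\rangle_\Gamma+o(\|v\|_X)|\phi|_1 .\tag{4.5}
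$$

(a) We have $\phi\cdot\delta B=o(|v|)$ on $\Gamma^O$ and $\phi\cdot\delta B=O(h^p|v|)$ on $\Gamma^W$. The boundary term in (4.5) is thus $o(\|v\|_X)$. The claim follows from (4.3) and the accuracy of $\mathsf D_i$.

(b) Extend $\phi_h$ boundedly to $H^1(\mathbb R^d)$ and mollify it on the scale $\kappa$ to obtain $\phi^\kappa$. The standard mollifier estimates and the trace inequality give
$$\|\phi^\kappa-\phi_h\|_{L^2}\lesssim\kappa,\qquad\|\phi^\kappa-\phi_h\|_{L^2(\Gamma)}\lesssim\kappa^{1/2}.$$
Since $h\le\kappa$, the Cauchy–Schwarz inequality in the convolution also gives

$$
\sum_jh^d\sup_{B(x_j,\Lambda h)}\big(|\phi^\kappa|^2+|\nabla\phi^\kappa|^2+\kappa^2|\nabla^2\phi^\kappa|^2\big)\lesssim1 .\tag{4.6}
$$

Compare each boundary nodal value with the values on $\gamma\cap B(x_j,h)$. By (4.6), $\|f\|_\gamma\lesssim\|f\|_{L^2(\gamma)}+h^{1/2}$ for $f=\phi^\kappa$ and for $f=\phi_m^\kappa\cdot n$. The trace map $H^1(\Omega)\to L^2(\Gamma)$ is compact. Therefore
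$$\|\phi^\kappa\|_X+|\phi^\kappa|_1\lesssim1,\qquad\|\phi^\kappa\|_{\Gamma^O}\to0,\qquad\|\phi^\kappa_m\cdot\nu\|_{\Gamma^W}\lesssim\kappa^{1/2}.$$

Insert the nodal values of $\phi^\kappa$ in (4.5). The open faces contribute $o(\|v\|_X)$. By (4.3), the walls contribute at most $C(\kappa\eta/h)^{1/2}\|v\|_X=C\eta^{1/4}\|v\|_X$. Hence $(v,\mathsf A_i\mathsf D_i\phi^\kappa)_{\mathsf H}=o(\|v\|_X)$.

On $\Omega_j$, Taylor's formula shows that $(\mathsf D_i\phi^\kappa)_j$ differs from $\partial_i\phi^\kappa$ by at most $Ch\sup_{B(x_j,\Lambda h)}(|\nabla\phi^\kappa|+|\nabla^2\phi^\kappa|)$. Thus (4.3) and (4.6) give
$$\int_\Omega V_h\cdot\mathsf A_i\partial_i\phi^\kappa=\frac{(v,\mathsf A_i\mathsf D_i\phi^\kappa)_{\mathsf H}}{\|v\|_X}+O(\eta+h/\kappa)\to0 .$$
Integration by parts removes the mollification:
$$\Big|\int_\Omega V_h\cdot\mathsf A_i\partial_i(\phi^\kappa-\phi_h)\Big|\lesssim\kappa\|V_h\|_{H^1}+\kappa^{1/2}\|V_h\|_{L^2(\Gamma)}\lesssim\eta^{1/2}+\eta^{1/4}.\qquad∎$$

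The next lemma concerns only the differential equation.

**Lemma 4.5 (Compactness of the subsonic pressure).** *Suppose that $V_h\rightharpoonup0$ in $L^2(\Omega)$ and that (4.4) holds for all sequences of type (b). Then $a(V_h)\to0$ strongly in $L^2$ on every compact subset of $\{x\in\overline\Omega:M(x)<1\}$.*

*Proof.* Write $\mathsf UV_h=(a_h,b_h,z_h)$. Fix a subsonic point $x_0\in\overline\Omega$, with velocity $u_0$ and sound speed $c_0$. The matrix $\mathsf N_0=\mathsf I-u_0u_0^T/c_0^2$ is positive definite. Let $Y$ be the local map to a convex cone, normalized by $Y(x_0)=0$ and $Y'(x_0)=\mathsf I$. Let $\mathcal C$ be the intersection of the cone with the unit ball.

Take a smooth $\zeta$ supported in $B(x_0,\varepsilon)$, where $\varepsilon$ is so small that this ball lies in the chart and meets only faces containing $x_0$. Solve
$$-\operatorname{div}(\mathsf N_0\nabla\chi_h)+\chi_h=(\zeta a_h)\circ Y^{-1}\ \text{ in }\mathcal C,\qquad n\cdot\mathsf N_0\nabla\chi_h=0\ \text{ on }\partial\mathcal C,$$
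with the right-hand side extended by zero. On a bounded convex domain, the Neumann solution operator of $-\Delta+1$ is bounded from $L^2$ to $H^2$ [8, Theorem 3.2.1.3]. A linear change of variables therefore gives $\|\chi_h\|_{H^2}\le C(x_0)\|\zeta a_h\|_{L^2}$. Moreover, $\chi_h\to0$ weakly in $H^2$ and strongly in $H^1$.

Define $\phi_h$ by $\mathsf U\phi_h=(\tilde a,\tilde b,0)$, where
$$\tilde a=-\frac{\zeta}{c_0}\,u_0\cdot(\nabla\chi_h)\circ Y,\qquad\tilde b=\zeta\,(Y')^{-1}(\nabla\chi_h)\circ Y .$$
The image of a wall lies in a plane to which $u_0$ is tangent. On that plane, the conormal condition says that $\nabla\chi_h$ is tangent. Hence $\tilde b\cdot n=0$ on the wall, which is equivalent to $(\phi_h)_m\cdot n=0$. So $\phi_h$ is of type (b).

By (3.2),
$$V_h\cdot\mathsf A_i\partial_i\phi_h=a_h(u\cdot\nabla\tilde a+c\operatorname{div}\tilde b)+b_h\cdot(u\cdot\nabla\tilde b+c\nabla\tilde a)+O(|V_h||\phi_h|).$$
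Terms without second derivatives of $\chi_h$ have integrals tending to zero. In the other terms, replace $u$, $c$, and $Y'$ by their values at $x_0$. The integrated error is at most $C(x_0)\varepsilon\|\zeta V_h\|_{L^2}^2$. After this replacement, the coefficient of $b_h$ vanishes. The coefficient of $a_h$ becomes
$$c_0\zeta\,\operatorname{div}(\mathsf N_0\nabla\chi_h)\circ Y=c_0\zeta\,(\chi_h\circ Y-\zeta a_h).$$
Thus (4.4) yields

$$
\|\zeta a_h\|_{L^2}^2\le C(x_0)\,\varepsilon\,\|\zeta V_h\|_{L^2}^2+o(1),\tag{4.7}
$$

where $C(x_0)$ is independent of $\varepsilon$ and $\zeta$.

Given $\varepsilon'>0$, cover the compact set by finitely many such balls with $C(x_0)\varepsilon\le\varepsilon'$. Choose subordinate cutoffs with $\sum\zeta^2\le1$, and with equality on the compact set. Summing (4.7) bounds the upper limit of $\int a_h^2$ over that set by $\varepsilon'\sup_h\|V_h\|_{L^2}^2$. Since $\varepsilon'$ is arbitrary, the lemma follows. ∎

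**Theorem 4.6 (Nonlinear stability).** *Let Assumptions 1 and 2 hold. There are $C,h_0,\delta_0>0$ such that*

$$
\|v\|_X\le C\|R_{\mathsf K}(v;\cdot)\|_{X'}\qquad\text{whenever }h\le h_0\text{ and }\|v\|_\infty\le r_h .\tag{4.8}
$$

*Here $r_h=\delta_0$ for an entropy-conservative flux, and $r_h=\kappa$ otherwise.*

*Proof.* If the statement fails, there is a small sequence with $\|R_{\mathsf K}(v;\cdot)\|_{X'}=o(\|v\|_X)$. A subsequence of $V_h=\mathcal Rv/\|v\|_X$ converges weakly in $L^2$. By Lemma 4.4(a) and Assumption 2, its limit is zero. Lemmas 4.4(b) and 4.5, with (4.3), then give

$$
\|\zeta a(v)\|=o(\|v\|_X)\tag{4.9}
$$

for every smooth $\zeta$ whose support in $\overline\Omega$ lies in $\{M<1\}$.

By Assumption 1, $\theta\,y\cdot\mathsf Gy\ge2c_2>0$ for $(x,y)\in\mathcal K$. The set of $(x,y)$ with $|y|=1$ and $\theta\,y\cdot\mathsf Gy\le c_2$ is compact and disjoint from $\mathcal K$. On it, $1-M$ and $|a(y)|$ have positive lower bounds. We can therefore choose $\zeta$ as above and a constant $C$ such that
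$$\theta\,y\cdot\mathsf Gy\ge c_2|y|^2-C\zeta^2a(y)^2\qquad\text{for all }x\in\overline\Omega,\ y\in\mathbb R^{d+2}.$$
Lemma 4.3 and (4.9) now imply
$$\|v\|_X^2\lesssim|R_{\mathsf K}(v;\theta v)|+\|\zeta a(v)\|^2+o(\|v\|_X^2)=o(\|v\|_X^2),$$
which is a contradiction. ∎

### 4.3 Solution Convergence and Functional Superconvergence

We can now prove the main result.

**Theorem 4.7.** *Let $w$ be a smooth steady flow satisfying Assumptions 1 and 2. Use an SBP family and a dissipation of degree $p\ge2$, and suppose that the flux is entropy conservative or that $p\ge d$. For all sufficiently small $h$, the following hold.*

1. *The scheme (3.5) has a solution $w_h$ with $\|w_h-w\|_\infty\le r_h$. It has positive density and temperature.*
2. *Every solution in this ball satisfies $\|w_h-w\|_X\lesssim h^p$ and $\|w_h-w\|_\infty\lesssim h^{p-d/2}$.*
3. *If $p\ge d$, the solution in this ball is unique.*
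4. *If the adjoint problem (3.4) has a smooth solution, then every solution in this ball satisfies*
$$|I_h(w_h)-\mathcal I(w)|\lesssim h^{2p}.$$

*Proof. Existence and error bounds.* Decrease $\delta_0$ and $h_0$ so that all states in the ball are physical. For $0<t\le1$ and $\|v\|_\infty\le r_h$, let
$$\mathcal F_t(v)=t^{-1}R_{\mathsf K}(tv;\cdot)+t\big(C_h(w;\cdot)+d_{\mathsf K}(w,\cdot)\big),\qquad\mathsf K=\mathsf K(w+tv).$$
The equation $\mathcal F_1(v)=0$ is the scheme for $W=w+v$. For fixed $h$, the homotopy extends continuously to the linear map $\mathcal F_0(v)=C_h'(w)(v;\cdot)+d_{\mathsf K(w)}(v,\cdot)$. Apply (4.8) to $tv$, divide by $t$, and let $t\to0$. For all $v$ and all admissible $\mathsf K$, this gives

$$
\|v\|_X\le C\|C_h'(w)(v;\cdot)+d_{\mathsf K}(v,\cdot)\|_{X'}.\tag{4.10}
$$

In particular, $\mathcal F_0$ is invertible.

By (4.8) and Lemma 4.1, any zero of $\mathcal F_t$ in the ball satisfies $\|v\|_X\lesssim h^p$, and hence $\|v\|_\infty\lesssim h^{p-d/2}$. The last bound is $o(r_h)$ under either hypothesis on the flux. No zero lies on the boundary of the ball, so $\mathcal F_1$ has Brouwer degree $\pm1$. This proves 1 and 2.

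*Uniqueness.* Let $p\ge d$, let $W^1,W^2$ be solutions in the ball, and put $v=W^1-W^2$. Both solutions lie within $O(h)$ of $w$ in the maximum norm. The mean value formula gives
$$\big|C_h(W^1;\phi)-C_h(W^2;\phi)-C_h'(w)(v;\phi)\big|\lesssim h\big(\|v\|\,|\phi|_1+\|v\|_\Gamma\|\phi\|_\Gamma\big)\lesssim\eta\|v\|_X\|\phi\|_X ,$$
where we used (2.2) and (4.3). Also $\Delta_eW^2=O(h)$, so the Lipschitz property of $\mathsf K$ gives
$$\big|d_{\mathsf K(W^1)}(W^2,\phi)-d_{\mathsf K(W^2)}(W^2,\phi)\big|\lesssim h^{1/2}\|v\|\,|\phi|_\Delta .$$
Subtract the two schemes and use (4.10) with $\mathsf K=\mathsf K(W^1)$. We obtain $\|v\|_X\lesssim(\eta+h^{1/2})\|v\|_X$, so $v=0$.

*Functional error.* Testing the scheme with $\psi$ gives
$$I_h(w_h)=\mathcal L(w_h)-d_{\mathsf K(w_h)}(w_h,\psi).$$
The last term is bounded by $C|w_h|_\Delta|\psi|_\Delta\lesssim h^{2p+1/2}$. By Lemma 4.2 and part 2, $\mathcal L(w_h)=\mathcal I(w)+O(h^{2p})$. ∎

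**Remark 4.8.** With an entropy-conservative flux, the ball in Theorem 4.7 does not shrink with $h$. A fixed neighborhood of the exact flow therefore contains no spurious discrete steady states, in the sense that all solutions in it obey the error bounds.

**Remark 4.9.** If $\mathsf G$ is positive definite throughout $\overline\Omega$, one can take $\zeta=0$ in the proof of Theorem 4.6. Assumption 2 is then unnecessary. This applies to all supersonic flows satisfying Assumption 1.

### 4.4 Boundary SATs

Suppose that $k$ conditions $\ell(x,W)=0$ are imposed on an open face. Let $\mathsf L=\partial_W\ell$ have rank $k$, and let $\mathcal N=\ker\mathsf L$ at $W=w$. Call the conditions *strictly dissipative* if $\mathsf A_n$ is invertible, has exactly $k$ negative eigenvalues, and is positive definite on $\mathcal N$. Define

$$
B(x,W,\nu)=\nu_iF_i(W)-\mathsf L^T(\mathsf L\mathsf A_\nu^{-1}\mathsf L^T)^{-1}\ell(x,W),\tag{4.11}
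$$

where $\mathsf L$ and $\mathsf A_\nu=\nu_i\partial_WF_i$ are evaluated at $W$.

**Proposition 4.10.** *For strictly dissipative conditions, (4.11) is well defined near $(w,n)$ and satisfies (3.3). Moreover, $B_w^T\psi=0$ if and only if $\psi\cdot\mathsf A_nv=0$ for all $v\in\mathcal N$.*

*Proof.* The $\mathsf A_n$-orthogonal complement of $\mathcal N$ is $\mathcal N'=\operatorname{range}(\mathsf A_n^{-1}\mathsf L^T)$. By the law of inertia, $\mathsf A_n$ is negative definite on $\mathcal N'$. Hence $\mathsf L\mathsf A_n^{-1}\mathsf L^T$ is invertible.

Since $\ell(x,w)=0$, we have $B_w=\mathsf A_n-\mathsf L^T(\mathsf L\mathsf A_n^{-1}\mathsf L^T)^{-1}\mathsf L$. This symmetric matrix equals $\mathsf A_n$ on $\mathcal N$ and vanishes on $\mathcal N'$. Its range is thus $\mathsf A_n\mathcal N$. The form $2B_w-\mathsf A_n$ is the direct sum of $\mathsf A_n$ on $\mathcal N$ and $-\mathsf A_n$ on $\mathcal N'$, so it is positive definite. ∎

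Write $u_n=u\cdot n$. By (3.2), the signs of the eigenvalues of $\mathsf A_n$ are those of $u_n\pm c$ and of $u_n$, the latter repeated $d$ times. The usual boundary conditions are strictly dissipative.

- **Subsonic outlet with given pressure.** Here $0<u_n<c$, $k=1$, and $\mathcal N=\{a=0\}$. On $\mathcal N$, $v\cdot\mathsf A_nv=u_n(|b|^2+z^2)$.
- **Subsonic inlet with given entropy, total enthalpy, and flow direction.** Here $u_n<0$, $M<1$, and $k=d+1$. On $\mathcal N$, we have $z=0$, $b=t\,u/|u|$, and $a=-Mt$. Thus $v\cdot\mathsf A_nv=u_n(M^2-1)t^2$.
- **Characteristic conditions.** When $u_n\notin\{0,\pm c\}$, prescribing the incoming characteristic variables leaves the positive eigenspace of the form (3.2). This includes supersonic inflow and outflow.

## 5 Applications

### 5.1 Subsonic, Supersonic, and Transonic Flows

We first verify Assumption 1. The acceleration condition in case (c) is familiar from the theory of the transonic potential equation [15].

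**Proposition 5.1.** *Assumption 1 holds in each of the following cases.*

*(a) $M<1$ and $u\cdot\nabla\tau_0>0$ on $\overline\Omega$ for some smooth $\tau_0$.*

*(b) $u\cdot\nabla\tau_0>c|\nabla\tau_0|$ on $\overline\Omega$ for some smooth $\tau_0$.*

*(c) $u=\nabla\tau_0$ does not vanish on $\overline\Omega$, and $u\cdot\nabla M>0$ wherever $M=1$.*

*Proof.* Take $\tau=\lambda\tau_0$. By compactness of $\mathcal K$, a large $\lambda$ works provided that
$$f:=v\cdot(\partial_i\tau_0)\mathsf A_iv=(u\cdot\nabla\tau_0)(a^2+|b|^2+z^2)+2ca\,b\cdot\nabla\tau_0$$
is nonnegative on $\mathcal K$, and that $v\cdot(\partial_i\mathsf A_i)v>0$ at its zeros in $\mathcal K$. In cases (a) and (b), $f>0$ on $\mathcal K$.

In case (c), $f\ge0$ on $\mathcal K$, and its zeros lie over sonic points. At such a point, choose axes with $u=ce_1$. Up to scaling, a zero has $y:=\mathsf Uv=(1,-e_1,0)$. Write $\mathsf A_i=\mathsf U^T\tilde{\mathsf A}_i\mathsf U$, with $\tilde{\mathsf A}_i$ the matrix of the form (3.2). Then
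$$v\cdot(\partial_i\mathsf A_i)v=y\cdot(\partial_i\tilde{\mathsf A}_i)y+2\tilde{\mathsf A}_iy\cdot(\partial_i\mathsf U)v .$$
We have $\tilde{\mathsf A}_1y=0$, and $\tilde{\mathsf A}_ly=(0,ce_l,0)$ for $l\ge2$. Using $b=\sqrt{\rho T}(v_m+uv_e)$, the right-hand side becomes
$$2(\operatorname{div}u-\partial_1c)+2c\sqrt{\rho T}\,v_e(\operatorname{div}u-\partial_1|u|).$$
Mass conservation, together with the constancy of $s$ and $\mathcal H$ along streamlines, gives $\operatorname{div}u=M^2\partial_1|u|=\partial_1|u|$. The expression therefore equals $2\partial_1(|u|-c)=2u\cdot\nabla M>0$. ∎

Cases (a) and (b) allow arbitrary vorticity and entropy variation.

### 5.2 Subsonic Flow in a Duct

Let $\Omega$ be bounded by a smooth wall and two flat faces, the inlet and the outlet. Near each flat face, let $\Omega$ be a right cylinder over that face. A channel with a smooth bump is the basic example.

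Let $w$ be a smooth subsonic flow with constant $s$ and $\mathcal H$, and with $u=\nabla\Phi\neq0$ on $\overline\Omega$. Suppose that the flow enters normally through the inlet and leaves normally through the outlet. We use the flux (4.11), prescribing entropy, total enthalpy, and flow direction at the inlet, and pressure at the outlet. We refer to this setting as *subsonic duct flow*.

**Proposition 5.2.** *For subsonic duct flow, let $f$ be smooth on $\overline\Omega$ and $\vartheta$ be smooth on the wall, both vanishing near the inlet and the outlet. Then there is a smooth $\psi$ with*
$$-\mathsf A_i\partial_i\psi=f\ \text{ in }\Omega,\qquad\psi_m\cdot n=\vartheta\ \text{ on }\Gamma^W,\qquad B_w^T\psi=0\ \text{ on }\Gamma^O .$$

*Proof.* We reduce the problem to one elliptic equation and transport along streamlines. Make the invertible change of unknowns
$$\alpha=\psi_0+u\cdot\psi_m+\mathcal H\psi_e,\qquad\beta=\psi_m+u\psi_e,\qquad\mu=T\psi_e .$$
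Put $\mathsf N=\mathsf I-uu^T/c^2$ and $\mathsf Z=\rho(\beta u^T-u\beta^T)$. Write the momentum equation in Crocco's form and linearize. Since the base flow has no vorticity and has constant $s$ and $\mathcal H$,
$$\psi\cdot\partial_i(\mathsf A_iv)=\alpha\operatorname{div}(\rho u)'+\sum_{k,l}\mathsf Z_{kl}\partial_lu_k'+\rho\beta\cdot(\nabla\mathcal H'-T\nabla s')+\mu\rho u\cdot\nabla s',$$
where $(\rho u)'=\rho\mathsf Nu'+\rho u(\mathcal H'/c^2-s')$. Write $f\cdot v=f_u\cdot u'+f_{\mathcal H}\mathcal H'+f_ss'$. Integration by parts shows that the adjoint equation is equivalent to

$$
\operatorname{div}\mathsf Z=y:=-\rho\mathsf N\nabla\alpha-f_u,\tag{5.1}
$$
$$
\operatorname{div}(\rho\beta)=q:=-\rho u\cdot\nabla\alpha/c^2-f_{\mathcal H},\tag{5.2}
$$
$$
\rho u\cdot\nabla\mu=\rho u\cdot\nabla\alpha+\operatorname{div}(\rho T\beta)-f_s,\tag{5.3}
$$

where the divergence of $\mathsf Z$ is taken by rows. The boundary form is
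$$\psi\cdot\mathsf A_nv=\alpha(\rho u)'\cdot n+\rho u_n\beta\cdot u'+(\beta\cdot n)P'+\mu\rho u_ns' .$$
For $v\in\mathcal N$ at the inlet, $s'=0$, $u'$ is normal, and $P'=-\rho u\cdot u'$. For $v\in\mathcal N$ at the outlet, $P'=0$ and $\rho'=-\rho s'/c_p$. By Proposition 4.10, it therefore suffices to impose

$$
\alpha=0\ \text{ (inlet)},\qquad\beta\cdot n=\vartheta\ \text{ (wall)},\qquad\beta=-\alpha n/u_n,\ \ \mu=\alpha/c_p\ \text{ (outlet)}.\tag{5.4}
$$

*Step 1: the elliptic part.* Determine $\alpha$ from
$$\operatorname{div}y=0,\qquad\alpha=0\ \text{ (inlet)},\qquad y\cdot n=0\ \text{ (outlet)},\qquad y\cdot n=\operatorname{div}_\Gamma(\rho\vartheta u)\ \text{ (wall)}.$$
Since $\mathsf N$ is positive definite, the Lax–Milgram lemma gives a solution in $H^1$. It is smooth away from the rims of the two flat faces.

Near a flat face, say $x_1=0$, normalize $\Phi$ to vanish on that face. The potential equation $\mathsf N:\nabla^2\Phi=0$ gives $\partial_1^2\Phi=0$ there. The odd extension of $\Phi$ is thus a $C^3$ solution of the same elliptic Neumann problem in the doubled cylinder. By Schauder theory it is smooth, so $\rho\mathsf N$ has a smooth reflection-invariant extension.

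Extend $\alpha$ oddly at the inlet and evenly at the outlet. The extension solves a Neumann problem with smooth coefficients at a smooth wall. Hence $\alpha$ is smooth on $\overline\Omega$.

*Step 2: the transport part.* The potential $\Phi$ increases along streamlines at a rate bounded below, and $u$ is tangent to the wall. Every streamline therefore runs from inlet to outlet in finite time. Linear ordinary differential equations along streamlines, with smooth coefficients and smooth outlet data, consequently have solutions that are smooth on $\overline\Omega$.

Define $\beta$ by
$$\rho(u\cdot\nabla\beta-\beta\cdot\nabla u)=y+qu,$$
with the outlet value in (5.4). Then define $\mu$ by (5.3) and its outlet value in (5.4).

*Step 3: the remaining equations.* Put $e=q-\operatorname{div}(\rho\beta)$. Since $\operatorname{div}(\rho u)=0$, the equation for $\beta$ says that $\operatorname{div}\mathsf Z=y+eu$. Skew-symmetry of $\mathsf Z$ gives
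$$\operatorname{div}\operatorname{div}\mathsf Z=0\ \text{ in }\Omega,\qquad n\cdot\operatorname{div}\mathsf Z=\operatorname{div}_\Gamma(\mathsf Z^Tn)\ \text{ on each face}.$$
The first identity yields $\operatorname{div}(eu)=0$. At the outlet, $\beta$ is parallel to $u$, so $\mathsf Z=0$. The second identity and $y\cdot n=0$ then give $e=0$ there. Thus $e=0$ everywhere, which proves (5.1) and (5.2).

On the wall, $\mathsf Z^Tn=\rho(\beta\cdot n)u$. The second identity now gives
$$\operatorname{div}_\Gamma\big(\rho(\beta\cdot n-\vartheta)u\big)=0 .$$
At the rim of the outlet, $\beta$ is tangent to the wall and $\vartheta=0$. Integration along wall streamlines gives $\beta\cdot n=\vartheta$. All of (5.1)–(5.4) hold. ∎

**Theorem 5.3.** *Consider any subsonic duct flow in two or three dimensions, discretized by (3.5) with the operators of Proposition 2.3. Let $p\ge2$, and suppose that the flux is entropy conservative or that $p\ge d$. For all small $h$, there is a discrete steady solution with $\|w_h-w\|\lesssim h^p$, locally unique if $p\ge d$. For every smooth vector field $\mathbf e$ whose wall-normal component vanishes near the inlet and the outlet,*
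$$\Big|\langle P(w_h),\mathbf e\cdot\nu\rangle_{\Gamma^W}-\int_{\Gamma^W}P\,\mathbf e\cdot n\Big|\lesssim h^{2p}.$$

*Proof.* Proposition 5.1(a), with $\tau_0=\Phi$, gives Assumption 1. If $V$ is as in Assumption 2, then Proposition 5.2 with $\vartheta=0$ shows that $\int V\cdot f=0$ for every $f\in C_c^\infty(\Omega)$. Hence $V=0$. Proposition 5.2 with $f=0$ and $\vartheta=\mathbf e\cdot n$ supplies a smooth adjoint for the force. Theorem 4.7 applies. ∎

For a straight channel with a bump, a constant axial vector $\mathbf e$ gives the drag. A transverse vector with a smooth cutoff gives a weighted lift.

## 6 Conclusion

SBP-SAT discretizations of the nonlinear steady Euler equations have solutions near every smooth nonsingular through-flow. These solutions converge at a rate of at least $p$, and functionals with a smooth adjoint converge at a rate of at least $2p$. The theory covers curvilinear multiblock finite-difference schemes with discrete metric terms, the pressure flux at walls, and the usual inflow and outflow conditions. The existence and accuracy of the discrete solution, which [22] takes as a hypothesis in the linear setting, are conclusions here. For subsonic duct flow, the hypotheses on the linearized and adjoint problems are also proved.

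The analysis does not cover shocks, stagnation points, or closed streamlines. It uses the grid-scale control (2.2), which interface dissipation alone does not provide for element-type operators. For $d=3$ and $p=2$, existence and both error estimates hold with an entropy-conservative flux, but local uniqueness remains open. We also make no claim that the solution rate $p$ is sharp.

## References

1. Becker, R., Rannacher, R.: An optimal control approach to a posteriori error estimation in finite element methods. Acta Numer. 10 (2001)
2. Chow, S.S., Carey, G.F.: Finite element error estimates for subsonic flow. J. Austral. Math. Soc. Ser. B 29 (1987)
3. Craig Penner, D.A., Zingg, D.W.: Accurate high-order tensor-product generalized summation-by-parts discretizations of hyperbolic conservation laws: general curved domains and functional superconvergence. J. Sci. Comput. 93 (2022)
4. Dafermos, C.M.: The second law of thermodynamics and stability. Arch. Ration. Mech. Anal. 70 (1979)
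5. Ern, A., Guermond, J.-L.: Discontinuous Galerkin methods for Friedrichs' systems. I. General theory. SIAM J. Numer. Anal. 44 (2006)
6. Fisher, T.C., Carpenter, M.H.: High-order entropy stable finite difference schemes for nonlinear conservation laws: finite domains. J. Comput. Phys. 252 (2013)
7. Friedrichs, K.O.: Symmetric positive linear differential equations. Comm. Pure Appl. Math. 11 (1958)
8. Grisvard, P.: Elliptic Problems in Nonsmooth Domains. Pitman (1985)
9. Halla, M., Lehrenfeld, C., van Beeck, T.: Hybrid discontinuous Galerkin discretizations for the damped time-harmonic Galbrun's equation. arXiv:2504.09547 (2025)
10. Hartmann, R.: Adjoint consistency analysis of discontinuous Galerkin discretizations. SIAM J. Numer. Anal. 45 (2007)
11. Hicken, J.E.: Entropy-stable, high-order summation-by-parts discretizations without interface penalties. J. Sci. Comput. 82 (2020)
12. Hicken, J.E., Zingg, D.W.: Superconvergent functional estimates from summation-by-parts finite-difference discretizations. SIAM J. Sci. Comput. 33 (2011)
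13. Hicken, J.E., Zingg, D.W.: Summation-by-parts operators and high-order quadrature. J. Comput. Appl. Math. 237 (2013); arXiv:1103.5182
14. Hicken, J.E., Zingg, D.W.: Dual consistency and functional accuracy: a finite-difference perspective. J. Comput. Phys. 256 (2014)
15. Kuz'min, A.G.: Boundary-Value Problems for Transonic Flow. Wiley (2002)
16. Mattsson, K., Svärd, M., Nordström, J.: Stable and accurate artificial dissipation. J. Sci. Comput. 21 (2004)
17. Ranocha, H.: Convergence of entropy-conservative summation-by-parts discretizations to smooth solutions of hyperbolic conservation laws. arXiv:2607.27049 (2026)
18. Schatz, A.H.: An observation concerning Ritz–Galerkin methods with indefinite bilinear forms. Math. Comp. 28 (1974)
19. Tadmor, E.: The numerical viscosity of entropy stable schemes for systems of conservation laws. I. Math. Comp. 49 (1987)
20. Thomas, P.D., Lombard, C.K.: Geometric conservation law and its application to flow computations on moving grids. AIAA J. 17 (1979)
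21. Worku, Z.A., Del Rey Fernández, D.C., Zingg, D.W.: Convergence of entropy-stable continuous summation-by-parts discretizations of symmetric hyperbolic conservation laws. arXiv:2603.18369 (2026)
22. Worku, Z.A., Zingg, D.W.: Stability and functional superconvergence of narrow-stencil second-derivative generalized summation-by-parts discretizations. arXiv:2102.04868 (2021)
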